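\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\vv}{\varepsilon}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Rank}{\operatorname{Rank}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\title{A necessary and sufficient condition for the coupling\\
of Ornstein--Uhlenbeck processes with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

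\begin{document}
\maketitle

\begin{abstract}
Let $P_t(x,\dd y)$ be the transition probability of the equation
\[
\dd X_t=AX_t\,\dd t+B\,\dd L_t
\]
on $\R^n$, where $A$ and $B$ are arbitrary matrices and $L$ is an arbitrary
L\'evy process, with L\'evy measure $\nu$. We prove that the process has
successful couplings if and only if $P_T(0,\cdot)$ has a non-zero absolutely
continuous part for some $T>0$ and $\int\log^+|\xi\cdot Bz|\,\nu(\dd z)=\infty$
for every left eigenvector $\xi$ of $A$ whose eigenvalue has positive real part.
If there is no such eigenvalue, the first condition alone gives
\[
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le C\Bigl(\frac{|x-y|}{\sqrt t}+\e^{-ct}\Bigr),
\qquad x,y\in\R^n,\ t>0.
\]
Jordan blocks, degenerate $B$ and singular $\nu$ are allowed. We also obtain
exact orders of decay, and a necessary and sufficient condition for all bounded
harmonic functions to be constant.
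\end{abstract}

\section{Introduction}\label{sec1}

A hypoelliptic Ornstein--Uhlenbeck diffusion has only constant bounded harmonic
functions exactly when no eigenvalue of its drift matrix has positive real part.
This theorem is due to Priola and Zabczyk \cite{PZ04}. For processes with jumps,
the known coupling results impose sufficient conditions on both the drift and
the noise. In this paper we give conditions that are necessary as well as
sufficient, for every drift matrix and every L\'evy noise.

Let $L$ be a L\'evy process on $\R^d$ with generator
\[
f\mapsto b\cdot\nabla f+\operatorname{Tr}(Q\nabla^2f)
+\int_{\R^d}\bigl\{f(\cdot+z)-f-z\cdot\nabla f\,1_{\{|z|\le1\}}\bigr\}\nu(\dd z).
\]
Given real matrices $A$ and $B$ of sizes $n\times n$ and $n\times d$, let $P_t$
be the semigroup of
\begin{equation}\label{sde}
\dd X_t^x=AX_t^x\,\dd t+B\,\dd L_t,\qquad X_0^x=x\in\R^n.
\end{equation}
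We treat three topics:
\begin{enumerate}
\item[(A)] The existence of successful couplings.
\item[(B)] The rate of convergence in total variation.
\item[(C)] The Liouville property.
\end{enumerate}
The process has the \emph{coupling property} if copies with any two initial laws
can be realized together so that they meet almost surely. This is equivalent
(see \cite{CG,Li}) to
\begin{equation}\label{cp}
\lim_{t\to\infty}\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}=0,\qquad x,y\in\R^n,
\end{equation}
which is the form we use. Here mutually singular probability measures are at
distance $2$. A bounded Borel function $f$ is \emph{harmonic} if $P_tf=f$
everywhere for all $t\ge0$. The \emph{Liouville property} says that all such
functions are constant. It follows from \eqref{cp}, and it is equivalent to the
existence of successful shift-couplings \cite{AT,CG}. We call a measure on a
Euclidean space \emph{non-singular} if its absolutely continuous part is not
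zero.

F.-Y. Wang \cite[Theorem 3.1]{W} proved
\begin{equation}\label{old}
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le\frac{C(1+|x-y|)}{\sqrt t}
\end{equation}
when $\Rank B=n$, $Ax\cdot x\le0$ for all $x$, and $\nu\ge\rho_0(z)\,\dd z$ with
$1/\rho_0$ integrable on some ball. In \cite[Remark 3.1(1)]{W} he asked for a
Liouville theorem with jumps under the sole spectral assumption that all
eigenvalues of $A$ have non-positive real part. Schilling and J. Wang
\cite[Theorem 1.1]{SW2} extended \eqref{old} to the case where $\Rank B=n$,
$\sup_{t\ge0}\|\e^{tA}\|<\infty$, and a finite truncation of $\nu$ overlaps
uniformly with its small translates. This still excludes Jordan blocks on the
imaginary axis. Their paper also has estimates under growth conditions on the
symbol of $L$. For exponential rates when $A$ is stable see \cite{JW}, and for
Banach spaces see \cite{WW}. When $A=0$, the coupling property is known to be
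equivalent to the non-singularity of some $P_T(0,\cdot)$
\cite[Theorem 4.1]{SW1}. In the negative direction, an eigenvalue with positive
real part produces non-constant bounded harmonic functions under an assumption
on the large jumps \cite[Theorem 3.5]{PZ04}.

Our main result, Theorem \ref{T3.1}, settles (A). It shows that, when no
eigenvalue has positive real part, \eqref{old} holds whenever the coupling
property does. In particular, this answers the question in \cite{W}. It also
shows that the picture for diffusions does not carry over: an exponentially
unstable system can have successful couplings, and for this each unstable mode
must be driven by jumps without a logarithmic moment. For non-singular
transition laws, Theorem \ref{T3.2} computes the limit in \eqref{cp} whether or
not it is zero.

For (B), Theorem \ref{T4.1} gives the exact order $t^{-k-1/2}$ for
square-integrable noise, where $k$ depends on the position of $x-y$ in the
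Jordan structure of $A$. For the iterated Kolmogorov diffusion these exponents
are in Banerjee and Kendall \cite{BK}. The same theorem gives the exact order
for every unstable equation on the line.

Finally, Theorem \ref{T5.1} settles (C). For L\'evy generators, with
harmonicity understood in the weak sense, characterizations are given in
\cite{ATEJ,BS}.

Several of our tools are borrowed. Absolute continuity is obtained by varying
jump times, as in Simon \cite{Si}; see also Bodnarchuk and Kulik \cite{BoK} and
the references in both papers. Smooth components are extracted by the usual
splitting device (cf.\ \cite{Nu}). The link between Liouville theorems and
controls of small energy comes from \cite{PZ03,PZ04}, and testing a system on
left eigenvectors goes back to Hautus \cite{Ha}. The two estimates that take us
beyond bounded semigroups $\e^{tA}$ are Lemma \ref{L3.3}, which builds a control
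on a random set of times by interpolation, and Lemma \ref{L3.4}, which moves the
time of one very large jump.

Section \ref{sec2} contains the smoothing results. Topics (A), (B) and (C)
occupy Sections \ref{sec3}, \ref{sec4} and \ref{sec5}.

\section{Smoothing and shifts of the transition law}\label{sec2}

We write $M\mu$ for the image of a measure $\mu$ under a linear map $M$, and
$\xi\cdot x=\sum_i\xi_ix_i$, also for complex $\xi$. A \emph{mode} is a pair
$(\lambda,\xi)\in\C\times(\C^n\setminus\{0\})$ with $A^\top\xi=\lambda\xi$. For
a subspace $F\subset\R^n$, let $\Pi_F$ be the orthogonal projection onto
$F^\perp$. We abbreviate $\Pi=\Pi_{\Ran A}$, the projection onto $\ker A^\top$.
``Invariant'' always means invariant under $A$. Put
\[
Y_t=\int_0^t\e^{-sA}B\,\dd L_s,\qquad \mu_t=\Law(Y_t),\qquad
D_t(h)=\|\mu_t*\delta_h-\mu_t\|_{\var}.
\]
Since $X_t^x=\e^{tA}(x+Y_t)$, we have
\begin{equation}\label{conv}
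\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}=D_t(x-y),\qquad
\mu_{s+t}=\mu_s*(\e^{-sA}\mu_t).
\end{equation}

Let $\cK_Q$ and $\cK_\nu$ be the smallest invariant subspaces containing
$\Ran(BQ)$ and $B(\supp\nu)$, respectively, and let $\cK=\cK_Q+\cK_\nu$. For a
subspace $R$, let $m_{R,r}$ be the Lebesgue measure of $R$ restricted to
$\{x\in R:|x|<r\}$. We say that the noise \emph{spreads along $R$} if
\begin{equation}\label{spread}
\mu_T\ge c\,m_{R,r}*\sigma
\end{equation}
for some $T,c,r>0$ and some probability measure $\sigma$ on $\R^n$. It then
spreads along every subspace of $R$. Consider the following conditions.
\begin{enumerate}
\item[(H0)] For some $T>0$, the law of $\Pi BL_T$ is non-singular on
$\ker A^\top$. This is void if $A$ is invertible.
\item[(H1)] For every mode $(\lambda,\xi)$ with $\lambda\ne0$, the process
$\xi\cdot BL$ is not deterministic. That is, $QB^\top\xi\ne0$ or
$\nu(\{z:\xi\cdot Bz\ne0\})>0$.
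\end{enumerate}

\begin{thm}\label{T2.1}
\textup{(1)} The noise always spreads along $A\cK$.

\textup{(2)} The following are equivalent: the noise spreads along $\R^n$;
$\mu_T$ is non-singular for some $T>0$; \textup{(H0)} and \textup{(H1)} hold.
They imply $\cK=\R^n$.
\end{thm}

\begin{proof}
(1) We show that the noise spreads along $R:=\cK_Q+A\cK_\nu$, which contains
$A\cK$. The centred Gaussian part $G$ of $Y_1$ has covariance
$2\int_0^1\e^{-sA}BQB^\top\e^{-sA^\top}\dd s$, whose range is $\cK_Q$. So $G$
has a positive continuous density on $\cK_Q$. This suffices if
$k:=\dim R-\dim\cK_Q$ is zero. Let $k\ge1$. The vectors $\e^{-sA}Bz$ with
$s\in(0,1)$ and $z\in\supp\nu$ span $\cK_\nu$. Hence we can choose
$s^0\in(0,1)^k$ and $z^0\in(\supp\nu\setminus\{0\})^k$ such that the vectors
$A\e^{-s_i^0A}Bz_i^0$ form a basis of a complement of $\cK_Q$ in $R$.

Let $V$ be the linear span of $\supp\nu$, and define
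\[
\Phi_z(g,s)=g+\sum_{i=1}^k\e^{-s_iA}Bz_i,\qquad
(g,s,z)\in\cK_Q\times(0,1)^k\times V^k.
\]
The smooth map $(g,s,z)\mapsto(\Phi_z(g,s)-\Phi_z(0,s^0),z)$ takes values in
$R\times V^k$, and its derivative at $(0,s^0,z^0)$ is invertible. It therefore
maps a relatively compact neighbourhood of this point diffeomorphically, with
bounded Jacobian, onto $\{x\in R:|x|<r\}\times O$, for some $r>0$ and some
neighbourhood $O$ of $z^0$. Let $\theta$ be uniform on $(0,1)^k$ and independent
of $G$. By a change of variables there is $c>0$ with
\begin{equation}\label{local}
\Law(\Phi_z(G,\theta))\ge c\,m_{R,r}*\delta_{\Phi_z(0,s^0)},\qquad z\in O.
\end{equation}

Fix $0<\vv<\min_i|z_i^0|$. With positive probability, $L$ has exactly $k$ jumps
of norm greater than $\vv$ during $[0,1]$. Given this event, list them in random
order. Their times are distributed as $\theta$. The vector of their sizes is
independent of the times and lies in $O$ with positive probability. These jumps,
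$G$ and the rest of $Y_1$ are independent. Integrating \eqref{local} in $z$ and
convolving with the law of the rest gives \eqref{spread} with $T=1$.

(2) Spreading along $\R^n$ clearly implies non-singularity. Conversely, let
$\mu_T$ dominate a non-zero bounded density. By \eqref{conv}, $\mu_{2T}$
dominates a convolution of two such densities. This convolution is continuous
and non-zero, so \eqref{spread} holds with $R=\R^n$ and a point mass $\sigma$.

Let $\mu_T$ be non-singular. Since $\Pi\e^{-sA}=\Pi$, we have
$\Pi Y_T=\Pi BL_T$, and (H0) follows. If (H1) failed, $\xi\cdot Y_T$ would be
constant for some $\xi\ne0$, and $\mu_T$ would be singular.

Now assume (H0) and (H1). If $\cK\ne\R^n$, the complexification of $\cK^\perp$
contains an eigenvector $\xi$ of $A^\top$, and $\xi\cdot BL$ is deterministic.
By (H1) its eigenvalue is $0$. Then the real and imaginary parts of $\xi$ lie in
$\ker A^\top$, which contradicts (H0). So $\cK=\R^n$, and (1) gives
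$\mu_1\ge c\,m_{R,r}*\sigma$ with $R=\Ran A$. Since
$\Pi\e^{-A}\mu_T=\Law(\Pi BL_T)$, condition (H0) provides a non-zero measure
$\sigma_1\le\e^{-A}\mu_T$ such that $\Pi\sigma_1$ is absolutely continuous on
$R^\perp$. If $\Gamma\subset\R^n$ is a Borel null set, the Lebesgue measure in
$R$ of $(\Gamma-y)\cap R$ depends only on $\Pi y$, and by Fubini's theorem it
vanishes for almost every value of $\Pi y$. So $m_{R,r}*\sigma_1$ is absolutely
continuous, and $\mu_{1+T}\ge c\,m_{R,r}*\sigma_1*\sigma$ is non-singular.
\end{proof}

The next lemma bounds $D_t(h)$ by the energy of a control that acts at random
times.

\begin{lem}\label{L2.2}
Let the noise spread along an invariant subspace $R$. There are $T,C>0$ and
$p\in(0,1)$ with the following property. For $K\ge1$, let $\cI$ contain each
element of $\{0,\dots,K-1\}$ independently with probability $p$, and put
\[
|h|_{\cI}=\inf\Bigl\{\Bigl(\sum_{j\in\cI}|u_j|^2\Bigr)^{1/2}:
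u_j\in R,\ \sum_{j\in\cI}\e^{-jTA}u_j=h\Bigr\},\qquad\inf\emptyset=\infty.
\]
Then
\begin{equation}\label{energy}
D_{KT}(h)\le\E\bigl[2\wedge C|h|_{\cI}\bigr],\qquad h\in R.
\end{equation}
In particular, with $C_K=C\e^{KT\|A\|}$,
\begin{equation}\label{cont}
D_{KT}(h)\le2(1-p)^K+C_K|h|,\qquad h\in R.
\end{equation}
\end{lem}

\begin{proof}
We may assume $R\ne\{0\}$. By \eqref{spread},
$\mu_T=p\,\gamma*\sigma+(1-p)\sigma'$, where $\sigma'$ is a probability measure
and $\gamma$ has a probability density $\phi^2$ on $R$ with
$\phi\in C_c^\infty(R)$. By \eqref{conv}, $Y_{KT}$ has the law of
\[
\sum_{j\in\cI}\e^{-jTA}(U_j+V_j)+\sum_{j\notin\cI}\e^{-jTA}V_j',
\]
where $\cI$ and the variables $U_j\sim\gamma$, $V_j\sim\sigma$,
$V_j'\sim\sigma'$ are independent. Condition on $\cI$ and all $V_j,V_j'$. If
$u=(u_j)$ is as in the definition of $|h|_{\cI}$, replacing $U_j$ by $U_j+u_j$
shifts the sum by $h$. The density of $(U_j)_{j\in\cI}$ is $\Psi^2$, where
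$\Psi=\bigotimes_{j\in\cI}\phi$, and
\[
\|\Psi^2(\cdot-u)-\Psi^2\|_1\le2\|\Psi(\cdot-u)-\Psi\|_2
\le2\|u\cdot\nabla\Psi\|_2
\le2\|\nabla\phi\|_2\Bigl(\sum_{j\in\cI}|u_j|^2\Bigr)^{1/2}.
\]
In the last step the cross terms vanish because $\int\phi\nabla\phi=0$. This
proves \eqref{energy}. If $\cI\ne\emptyset$, a control with one non-zero entry
gives $|h|_{\cI}\le\e^{KT\|A\|}|h|$, whence \eqref{cont}.
\end{proof}

We end this section with a reduction to quotients. The function $D_t$ is even,
subadditive and lower semicontinuous. By \eqref{conv}, $D_{s+t}(h)\le D_s(h)$
and $D_{s+t}(\e^{-sA}h)\le D_t(h)$. So $D_\infty=\lim_{t\to\infty}D_t$ exists,
and
\[
\cH:=\{h\in\R^n:D_\infty(rh)=0\text{ for all }r\in\R\}
\]
is a linear subspace. It is preserved by $\e^{-sA}$ for $s\ge0$, hence by $A$.
The coupling property means $\cH=\R^n$.

If $F$ is invariant and $\bar A=\Pi_FA|_{F^\perp}$, then $\Pi_FA=\bar A\Pi_F$.
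Thus $\Pi_FX$ solves an equation of the form \eqref{sde} on $F^\perp$, with
coefficients $\bar A$ and $\Pi_FB$. We call it the \emph{quotient by $F$} and
mark its objects with a bar. Its modes are the modes of $A$ for which $\xi$
annihilates $F$. If the noise spreads along $R$, the noise of the quotient
spreads along $\Pi_FR$.

\begin{lem}\label{L2.3}
For the quotient by $\cH$, we have $D_\infty(h)=\bar D_\infty(\Pi_{\cH}h)$ for
all $h\in\R^n$. In particular, $\bar\cH=\{0\}$.
\end{lem}

\begin{proof}
Projection does not increase the total variation, which gives ``$\ge$''. For the
converse, take a maximal coupling of $\Pi_{\cH}P_t(h,\cdot)$ and
$\Pi_{\cH}P_t(0,\cdot)$. Extend it by regular conditional distributions to a
coupling $(X,X')$ of $P_t(h,\cdot)$ and $P_t(0,\cdot)$. Then
$2\PP(X-X'\notin\cH)=\bar D_t(\Pi_{\cH}h)$. The Markov property gives
$D_{t+s}(h)\le\E D_s(X-X')$. Letting $s\to\infty$, we get
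$D_\infty(h)\le\bar D_t(\Pi_{\cH}h)$ by dominated convergence. Now let
$t\to\infty$.
\end{proof}

\section{The coupling property}\label{sec3}

Write $\R^n=E_-\oplus E_0\oplus E_+$ for the spectral subspaces of $A$ that
belong to the eigenvalues with negative, zero and positive real part. The last
condition concerns $E_+$ only.
\begin{enumerate}
\item[(H2)] For every mode $(\lambda,\xi)$ with $\re\lambda>0$,
$\int_{\R^d}\log^+|\xi\cdot Bz|\,\nu(\dd z)=\infty$.
\end{enumerate}

\begin{thm}\label{T3.1}
For arbitrary $A$, $B$ and $L$, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] The solution of \eqref{sde} has the coupling property.
\item[\textup{(b)}] $P_T(0,\cdot)$ is non-singular for some $T>0$, and
\textup{(H2)} holds.
\item[\textup{(c)}] \textup{(H0)}, \textup{(H1)} and \textup{(H2)} hold.
\end{enumerate}
If they hold and no eigenvalue of $A$ has positive real part, there are
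constants $C,c>0$ such that
\begin{equation}\label{main}
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le C\Bigl(\frac{|x-y|}{\sqrt t}+\e^{-ct}\Bigr),
\qquad x,y\in\R^n,\ t>0.
\end{equation}
\end{thm}

\begin{rem}\label{R3.1}
(1) Suppose that $\nu$ is non-singular. Then (H0) and (H1) together are
equivalent to the rank condition
\begin{equation}\label{kalman}
\Rank(B,AB,\dots,A^{n-1}B)=n.
\end{equation}
Indeed, they give $\cK=\R^n$, which implies \eqref{kalman}. Conversely,
\eqref{kalman} gives $B^\top\xi\ne0$ for every mode. This yields (H1), and shows
that $\Pi B$ maps onto $\ker A^\top$, which yields (H0). So \eqref{main} and the
Liouville property hold if $\nu$ is non-singular, \eqref{kalman} holds and no
eigenvalue has positive real part.

This special case contains \cite[Theorem 3.1]{W} and \cite[Theorem 1.1]{SW2}.
Their hypotheses make $\nu$ non-singular; for the second, note that a finite
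singular measure is orthogonal to almost all of its translates.

(2) If $A$ is invertible, the criterion involves no regularity of $\nu$. For
example, let $L$ be a standard Poisson process. The oscillator
$\dd X^1=X^2\dd t$, $\dd X^2=-X^1\dd t+\dd L$ satisfies \eqref{main}, although
$\Rank B=1$ and $\nu$ is a single atom.

(3) By \cite[Theorem 4.1]{SW1}, (H0) is the coupling property of the L\'evy
process $\Pi BL$. It is the one condition that we do not express through $Q$ and
$\nu$. To do so is a difficult problem about L\'evy processes themselves; see
the discussion in \cite{Si}.
\end{rem}

When (H2) fails, some pairs of starting points can still be coupled. Call a
subspace $F$ \emph{admissible} if it is invariant, contains $E_-\oplus E_0$, and
satisfies $\int\log^+|\Pi_FBz|\,\nu(\dd z)<\infty$. For such $F$,
\begin{equation}\label{WF}
W_F:=\lim_{t\to\infty}\Pi_FY_t\quad\text{exists almost surely.}
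\end{equation}
This is classical (cf.\ \cite{SY}), and we recall the reason. In the quotient by
$F$, $\|\e^{-s\bar A}\|$ decays exponentially. Among the jumps of $\Pi_FBL$ of
norm greater than $1$, the $i$th occurs at a time of order $i$ and has norm
$\e^{o(i)}$, by the law of large numbers. So their contributions are summable.
What remains is an $L^2$-bounded martingale plus a convergent drift.

\begin{thm}\label{T3.2}
Assume \textup{(H0)} and \textup{(H1)}. There is a smallest admissible subspace
$F$, and
\[
\lim_{t\to\infty}\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}
=\|\Law(W_F+\Pi_Fx)-\Law(W_F+\Pi_Fy)\|_{\var}.
\]
The limit is zero if and only if $x-y\in F$.
\end{thm}

The proofs rest on three lemmas. The first deals with $E_-\oplus E_0$. Let
$A|_{E_0}=S+N$ be the Jordan decomposition. Thus $S$ and $N$ are real
polynomials in $A|_{E_0}$, $N^n=0$, and $\sup_{s\in\R}\|\e^{sS}\|<\infty$.

\begin{lem}\label{L3.3}
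Let the noise spread along an invariant subspace $R$. There are $C,c>0$ such
that
\[
D_t(h+N^kg)\le C\bigl\{|g|\,t^{-k-1/2}+(1+|h|)\e^{-ct}\bigr\}
\]
for all $t>0$, $0\le k<n$, $h\in R\cap E_-$ and $g\in R\cap E_0$.
\end{lem}

\begin{proof}
Since $D_t\le2$, it suffices to treat large $t$. Use Lemma \ref{L2.2} with
$K=\lfloor t/T\rfloor$. By Chernoff's bound,
$\PP(\#\cI<pK/2)\le\e^{-pK/8}$. Fix a set $\cI=\{j_1<j_2<\cdots\}$ with at least
$pK/2$ elements. The constants below do not depend on this set.

For $j=\max\cI\ge pK/2-1$, the single control $u_j=\e^{jTA}h$ shows that
\begin{equation}\label{stable}
|h|_{\cI}\le C\e^{-ct}|h|.
\end{equation}

Next let $q=\lfloor\#\cI/n\rfloor$, so that $q\ge ct$. For $1\le i\le q$
consider the $n$ nodes
\[
s_{i,l}=Tj_{i+lq},\qquad 0\le l<n.
\]
They lie in $[0,t]$, and their mutual distances are at least $qT$. Hence the
Lagrange polynomials
$\ell_{i,l}(s)=\prod_{l'\ne l}(s-s_{i,l'})/(s_{i,l}-s_{i,l'})$ satisfy
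\[
|\ell_{i,l}^{(k)}(0)|\le\frac{(n-1)!\,t^{n-1-k}}{(qT)^{n-1}}\le Ct^{-k}.
\]
The polynomial $s\mapsto\e^{-sN}g$ has degree less than $n$, so it equals its
interpolant. Differentiating $k$ times at $0$ gives
\begin{equation}\label{interp}
(-1)^kN^kg=\sum_{l=0}^{n-1}\ell_{i,l}^{(k)}(0)\,\e^{-s_{i,l}N}g,\qquad1\le i\le q.
\end{equation}
The $nq$ indices $j_{i+lq}$ are distinct. Define
\[
u_{j_{i+lq}}=\frac{(-1)^k}{q}\,\ell_{i,l}^{(k)}(0)\,\e^{s_{i,l}S}g\in R,
\]
and put $u_j=0$ for the other $j\in\cI$. Since $\e^{-sA}\e^{sS}g=\e^{-sN}g$,
averaging \eqref{interp} over $i$ yields $\sum_j\e^{-jTA}u_j=N^kg$. Therefore
\begin{equation}\label{centre}
|N^kg|_{\cI}^2\le nq\cdot Cq^{-2}t^{-2k}|g|^2\le Ct^{-2k-1}|g|^2.
\end{equation}
The lemma follows from \eqref{energy}, \eqref{stable}, \eqref{centre}, the
subadditivity of $|\cdot|_{\cI}$ and $D_t\le D_{KT}$.
\end{proof}

Directions in $E_+$ cannot be reached by controls of vanishing energy. For them
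we use a different observation: a tiny change in the time of a very large jump
moves $Y_t$ by a vector of order one, and hardly changes the law of the noise.

\begin{lem}\label{L3.4}
If the noise spreads along $\Ran A$ and $\int\log^+|ABz|\,\nu(\dd z)=\infty$,
then $\cH\ne\{0\}$.
\end{lem}

\begin{proof}
(a) We first choose a direction. Note that $A\neq0$. For $\vv\in(0,1)$ and
$j\ge0$, put
\[
I_j=[j\vv,(j+1)\vv),\qquad w_j(z)=-A\e^{-j\vv A}Bz\in\Ran A.
\]
Since $|w_j(z)|\ge\e^{-j\vv\|A\|}|ABz|$,
\[
\sum_{j\ge0}\nu(|w_j|>\vv^{-2})\ge
\frac1{\vv\|A\|}\int\log^+(\vv^2|ABz|)\,\nu(\dd z)=\infty.
\]
Each term of the series is finite. Covering the unit sphere of $\Ran A$ by
finitely many balls of radius $\vv$, we find a unit vector $v_\vv\in\Ran A$ such
that the sets
\[
G_j=\Bigl\{z:|w_j(z)|>\vv^{-2},\
\Bigl|\frac{w_j(z)}{|w_j(z)|}-v_\vv\Bigr|\le\vv\Bigr\}
\]
satisfy $\sum_j\nu(G_j)=\infty$. Restrict $\vv$ to a sequence tending to $0$
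along which $v_\vv$ converges to a unit vector $v$. We claim that $v\in\cH$. As
$D_\infty$ is even and subadditive, it is enough to prove $D_\infty(rv)=0$ for
$r\in[0,1]$.

(b) We next isolate one jump. Take $T$ and $p$ from Lemma \ref{L2.2} with
$R=\Ran A$, and fix $K\ge1$. Consider the rectangles $I_j\times G_j$ with
$j\vv\ge KT$. In each of them, generate the jumps of $L$ as a Poisson number of
independent pairs (time, size), the time being uniform on $I_j$ and independent
of the size. Since $\sum_j\nu(G_j)=\infty$, there is almost surely a first
non-empty rectangle. Let $\kappa$ be its index and $(\theta,\zeta)$ the first
pair generated in it.

Let $\mathcal G$ be generated by the numbers of points in these rectangles, all
their sizes, all their times except $\theta$, and the increments of the rest of
$L$ after time $KT$. Given $\mathcal G$, the variables $Y_{KT}$ and $\theta$ are
independent, $Y_{KT}$ has law $\mu_{KT}$, and $\theta$ is uniform on $I_\kappa$.
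On the event $\{(\kappa+1)\vv\le t\}\in\mathcal G$,
\[
Y_t=Y_{KT}+\psi(\theta)+(\text{a $\mathcal G$-measurable vector}),\qquad
\psi(s):=\e^{-sA}B\zeta.
\]

(c) Finally we move this jump. Put $w=w_\kappa(\zeta)$ and
$\delta=r/|w|\le\vv^2$; both are $\mathcal G$-measurable. Since
$\psi'(s)=\e^{-(s-\kappa\vv)A}w$, for $s\in I_\kappa$ we have
\[
\psi(s+\delta)=\psi(s)+rv+\rho(s),
\]
where $\rho(s)\in\Ran A$ and
\[
|\rho(s)|\le\beta_\vv:=\e^{2\vv\|A\|}-1+\vv+|v_\vv-v|.
\]
Given $\mathcal G$, compare the laws of
\[
Y_{KT}+\psi(\theta),\qquad Y_{KT}+\psi(\theta+\delta),\qquad
Y_{KT}+\psi(\theta)+rv.
\]
The distance between the first two is at most that between the laws of $\theta$
and $\theta+\delta$, which is $2\delta/\vv\le2\vv$. Conditioning also on
$\theta$, we see that the distance between the last two is at most
$\sup_{s\in I_\kappa}D_{KT}(\rho(s))$. By \eqref{cont},
\[
D_t(rv)\le2\PP\bigl((\kappa+1)\vv>t\bigr)+2\vv+2(1-p)^K+C_K\beta_\vv.
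\]
Let $t\to\infty$, then $\vv\to0$, and then $K\to\infty$.
\end{proof}

\begin{lem}\label{L3.5}
Let the noise spread along an invariant subspace $R\supset\Ran A$. Then
\begin{equation}\label{Hprop}
R\cap(E_-\oplus E_0)\subset\cH,\qquad
\int\log^+|\Pi_{\cH}ABz|\,\nu(\dd z)<\infty.
\end{equation}
If \textup{(H2)} also holds, then $R\subset\cH$.
\end{lem}

\begin{proof}
Since $R$ is invariant and $E_+=AE_+\subset R$, we have
$R=(R\cap E_-)\oplus(R\cap E_0)\oplus E_+$. The inclusion in \eqref{Hprop}
follows from Lemma \ref{L3.3} with $k=0$. In the quotient by $\cH$, the noise
spreads along $\Pi_{\cH}R\supset\Ran\bar A$, and $\bar\cH=\{0\}$ by Lemma
\ref{L2.3}. Lemma \ref{L3.4}, applied to this quotient, shows that the integral
in \eqref{Hprop} is finite.

Suppose that $R\not\subset\cH$. Then $\Pi_{\cH}E_+\ne\{0\}$, so $\bar A$ has an
eigenvalue $\lambda$ with $\re\lambda>0$. Hence $A$ has a mode $(\lambda,\xi)$
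with $\xi$ annihilating $\cH$, and
\[
|\lambda|\,|\xi\cdot Bz|=|\xi\cdot ABz|\le|\xi|\,|\Pi_{\cH}ABz|.
\]
By \eqref{Hprop}, this mode violates (H2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3.2}]
Let $F$ be any admissible subspace. Since $W_F-\Pi_FY_t$ is independent of
$Y_t$,
\begin{equation}\label{lower}
D_t(h)\ge\|\Law(W_F+\Pi_Fh)-\Law(W_F)\|_{\var},\qquad t>0.
\end{equation}
No probability measure is invariant under a non-zero translation, so the
right-hand side is positive for $h\notin F$. Thus $\cH\subset F$.

By Theorem \ref{T2.1}, Lemma \ref{L3.5} applies with $R=\R^n$. So
$E_-\oplus E_0\subset\cH$, and $\bar A$ is invertible in the quotient by $\cH$.
As $\Pi_{\cH}AB=\bar A\Pi_{\cH}B$, \eqref{Hprop} shows that $\cH$ is admissible.
It is therefore the smallest admissible subspace.

Take $F=\cH$. For $t\ge KT$, independence and \eqref{cont} give
\begin{align*}
\|\Law(W_F)-\Law(\Pi_FY_t)\|_{\var}&\le\E D_t(W_F-\Pi_FY_t)\\
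&\le2(1-p)^K+\E\bigl[2\wedge C_K|W_F-\Pi_FY_t|\bigr].
\end{align*}
Letting $t\to\infty$ and then $K\to\infty$, we see that $\Law(\Pi_FY_t)$
converges to $\Law(W_F)$ in total variation. Lemma \ref{L2.3} now gives the
formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3.1}]
Statements (b) and (c) are equivalent by Theorem \ref{T2.1}. They imply (a) by
Lemma \ref{L3.5} with $R=\R^n$.

Assume (a), and let $\gamma$ be the standard Gaussian measure on $\R^n$. Then
\[
\|\mu_t*\gamma-\mu_t\|_{\var}\le\int D_t(h)\,\gamma(\dd h)\to0,
\]
so $\mu_t$ is non-singular for large $t$. Suppose that a mode $(\lambda,\xi)$
violates (H2), and let $F=\{x\in\R^n:\xi\cdot x=0\}$. This is a proper invariant
subspace. It contains $E_-\oplus E_0$, because there
$\xi\cdot x=\e^{-\lambda s}\xi\cdot\e^{sA}x\to0$ as $s\to\infty$. Also
$|\Pi_Fx|\le C|\xi\cdot x|$ for all $x$. So $F$ is admissible, and
\eqref{lower}, whose proof used nothing else, contradicts (a). This proves (b).

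Finally, let $E_+=\{0\}$ and write $x-y=h+g$ with $h\in E_-$ and $g\in E_0$.
Then $|h|+|g|\le C|x-y|$. Lemma \ref{L3.3} with $R=\R^n$ and $k=0$ gives
\eqref{main}, since $\e^{-ct}\le C/\sqrt t$.
\end{proof}

\section{Exact rates of convergence}\label{sec4}

In this section $h=x-y$ is fixed, and constants may depend on it. We write
$f(t)\asymp g(t)$ if $f/g$ lies between two positive constants for $t\ge1$.

\begin{thm}\label{T4.1}
\textup{(1)} Assume \textup{(H0)}, \textup{(H1)} and
$\int|Bz|^2\nu(\dd z)<\infty$. If $h=h_-+h_0$ with $h_-\in E_-$ and
$h_0\in N^kE_0\setminus N^{k+1}E_0$, then
\[
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\asymp t^{-k-1/2}.
\]

\textup{(2)} Let $(\lambda,\xi)$ be a mode with $a:=\re\lambda>0$ and
$\xi\cdot h\ne0$, and put
\[
\Lambda(t)=\int_0^t\nu(\{z:|\xi\cdot Bz|>\e^{as}\})\,\dd s.
\]
Then $\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\ge c\,\e^{-\Lambda(t)}$ for some
$c>0$ and all $t>0$.

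\textup{(3)} If $n=d=1$, $A=a>0$, $B=\xi=1$ and $x\ne y$, then
\[
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\asymp\e^{-\Lambda(t)}.
\]
\end{thm}

\begin{proof}
Let $\eta\in\R^n$ satisfy $\alpha:=\eta\cdot h>0$. For every $u\in\R$,
\[
\PP(u-\alpha<\eta\cdot Y_t\le u)
=\PP(\eta\cdot Y_t\le u)-\PP(\eta\cdot(Y_t+h)\le u)\le\tfrac12D_t(h).
\]
Covering a closed interval by intervals of this kind, we obtain
\begin{equation}\label{conc}
\PP(|\eta\cdot Y_t-u|\le r)\le(1+r/\alpha)D_t(h),\qquad u\in\R,\ r\ge0.
\end{equation}

(1) The upper bound is Lemma \ref{L3.3}. For the lower bound, choose $\eta$ that
annihilates $E_-\oplus N^{k+1}E_0\oplus E_+$ and has $\eta\cdot h=1$. For
$g\in E_0$,
\[
\eta\cdot\e^{-sA}g=\sum_{i=0}^k\frac{(-s)^i}{i!}\,\eta\cdot N^i\e^{-sS}g.
\]
So $|\e^{-sA^\top}\eta|\le C(1+s)^k$, and
$\operatorname{Var}(\eta\cdot Y_t)\le Ct^{2k+1}$ for $t\ge1$. Apply Chebyshev's
inequality and \eqref{conc}, with $r$ a large multiple of $t^{k+1/2}$.

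(2) Multiplying $\xi$ by a number of modulus one, we may assume $\xi\cdot h>0$.
The number of jumps $(s,z)$ of $L$ with $s\le t$ and $|\xi\cdot Bz|>\e^{as}$ is
Poisson with mean $\Lambda(t)$. Remove their contribution from
$\xi\cdot Y_t=\int_0^t\e^{-\lambda s}\dd(\xi\cdot BL_s)$. The remainder is
independent of these jumps, and its variance is at most
\begin{multline*}
\int_0^\infty\e^{-2as}\Bigl(2|Q^{1/2}B^\top\xi|^2
+\int_{\{|\xi\cdot Bz|\le\e^{as}\}}|\xi\cdot Bz|^2\nu(\dd z)\Bigr)\dd s\\
=\frac1{2a}\Bigl(2|Q^{1/2}B^\top\xi|^2
+\int(1\wedge|\xi\cdot Bz|^2)\,\nu(\dd z)\Bigr)<\infty.
\end{multline*}
Take $\eta=\re\xi$. By Chebyshev's inequality there are $r>0$, independent of
$t$, and $u_t\in\R$ such that
$\PP(|\eta\cdot Y_t-u_t|\le r)\ge\frac12\e^{-\Lambda(t)}$. Now use \eqref{conc}.

(3) Only the upper bound remains. Let $K=\lfloor t\rfloor$. Give a jump of size
$z$ with $|z|>1$ the weight $\e^{-aj}|z|$ if it occurs in $[j,j+1)$ with $j<K$.
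Let $J$ be the largest weight, with $J=0$ if there is no such jump. Condition on
the numbers and sizes of these jumps in each unit interval, and on the rest of
$L$. Their times are then independent and uniform on their intervals. If $J>0$,
the contribution to $Y_t$ of a jump of weight $J$ has a fixed sign, and its
modulus has density $1/(au)$ for $u\in[\e^{-a}J,J]$. As a function on $\R$, this
density has total variation $2\e^a/(aJ)$. Hence
\[
D_t(h)\le C\,\E[1\wedge J^{-1}]=C\int_1^\infty\PP(J\le r)\,r^{-2}\dd r.
\]
For $r\ge1$ and $u=a^{-1}\log r$,
\[
-\log\PP(J\le r)=\sum_{j=0}^{K-1}\nu(|z|>r\e^{aj})
\ge\Lambda(K+u)-\Lambda(u)\ge\Lambda(t)-\nu(|z|>1)-\Lambda(u).
\]
The integrand defining $\Lambda$ is bounded and tends to zero, so
$\Lambda(u)\le C+au/2$. Thus $\PP(J\le r)\le Cr^{1/2}\e^{-\Lambda(t)}$, and the
upper bound follows.
\end{proof}

\begin{rem}
For $\dd X=aX\,\dd t+\dd L$ with $\nu(|z|>r)=\beta/\log r$ for large $r$, the
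distance is of exact order $t^{-\beta/a}$. Lighter tails with an infinite
logarithmic moment make the convergence arbitrarily slow. So the spectral
assumption for \eqref{main} cannot be removed. Nor can the term $\e^{-ct}$: if
$Q=0$ and $\nu$ is finite, then \eqref{conc} with $r=0$ gives
$D_t(h)\ge\e^{-t\nu(\R^d)}$ for every $h\ne0$.
\end{rem}

\section{The Liouville property}\label{sec5}

The Liouville property is strictly weaker than the coupling property, as the
motion $X_t^x=x+t$ on $\R$ shows. To characterize it, we replace the law at a
fixed time by the resolvent measure
\[
U=\int_0^\infty\e^{-t}P_t(0,\cdot)\,\dd t.
\]

\begin{thm}\label{T5.1}
For arbitrary $A$, $B$ and $L$, the Liouville property holds if and only if $U$
is non-singular and \textup{(H1)} and \textup{(H2)} hold. Consequently, under
\textup{(H0)}, and in particular when $A$ is invertible, the Liouville property
is equivalent to the coupling property.
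\end{thm}

We shall use the Choquet--Deny theorem \cite{CD}: if $\sigma$ is a probability
measure on $\R^m$ and a bounded continuous function $g$ satisfies
$g(x)=\int g(x+y)\sigma(\dd y)$ for all $x$, then every point of $\supp\sigma$
is a period of $g$.

\begin{proof}
The second assertion follows from the first and Theorem \ref{T3.1}. Steps
(a)--(c) prove the necessity of the three conditions, and steps (d) and (e)
their sufficiency.

(a) Suppose that $U$ is carried by a Borel null set $\Gamma$. Put
\[
f(x)=\PP\Bigl(\int_0^\infty1_{\{X_t^x\notin\Gamma\}}\,\dd t<\infty\Bigr).
\]
By the Markov property $f$ is harmonic, and $f(0)=1$. The map $x\mapsto X_t^x$
is affine and invertible, so Fubini's theorem gives $f=0$ almost everywhere.

(b) Suppose that a mode $(\lambda,\xi)$ violates (H1), so that
$\xi\cdot BL_t=\gamma t$ for a constant $\gamma$. Then
\[
\lambda\,\xi\cdot X_t^x+\gamma=\e^{\lambda t}(\lambda\,\xi\cdot x+\gamma).
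\]
So the indicator of $\{x:\lambda\,\xi\cdot x+\gamma=0\}$ is harmonic. If
$\lambda$ is real, we may take $\xi$ and $\gamma$ real. Otherwise
$x\mapsto\xi\cdot x$ maps $\R^n$ onto $\C$. In both cases the set is non-empty
and proper.

(c) Suppose that a mode $(\lambda,\xi)$ with $\lambda=a+\mathrm i\omega$, $a>0$,
violates (H2); compare \cite[Theorem 3.5]{PZ04}. As in the proof of Theorem
\ref{T3.1}, the subspace $\{x:\xi\cdot x=0\}$ is admissible. By \eqref{WF},
$W=\lim_{t\to\infty}\xi\cdot Y_t$ exists almost surely. Define $g(0)=0$ and
\[
g(w)=\frac w{|w|}\exp\Bigl(-\frac{\mathrm i\omega}a\log|w|\Bigr),
\qquad w\in\C\setminus\{0\},
\]
so that $g(\e^{\lambda t}w)=g(w)$ and $g(-w)=-g(w)$. Let
$f(x)=\E g(\xi\cdot x+W)$. We have $W=\xi\cdot Y_t+\e^{-\lambda t}W'$, where
$W'$ is a copy of $W$ independent of $Y_t$. Hence
\[
P_tf(x)=\E g\bigl(\e^{\lambda t}(\xi\cdot x+\xi\cdot Y_t)+W'\bigr)=f(x).
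\]
By dominated convergence, $f(x)-g(\xi\cdot x)\to0$ as $|\xi\cdot x|\to\infty$,
and so $|f(x)-f(-x)|\to2$. Thus the real or the imaginary part of $f$ is a
non-constant bounded harmonic function.

(d) From now on assume the three conditions, and let $f$ be bounded and
harmonic. Since $|f(x+h)-f(x)|\le\|f\|_\infty D_\infty(h)$, every element of
$\cH$ is a period of $f$.

Suppose first that $\cK=\R^n$. By Theorem \ref{T2.1}(1) and Lemma \ref{L3.5},
$\Ran A\subset\cH$. So $f=g\circ\Pi$ for a function $g$ on $\ker A^\top$. As
$\Pi X_t^x=\Pi x+\Pi X_t^0$, we get $g(x)=\int g(x+y)\sigma(\dd y)$ with the
non-singular measure $\sigma=\Pi U$. The same identity holds for the convolution
powers of $\sigma$, and the masses of their singular parts tend to zero. So $g$
is a uniform limit of continuous functions. By the Choquet--Deny theorem, its
group of periods contains $\supp\sigma$. This set has positive Lebesgue measure
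and therefore generates $\ker A^\top$ as a group. Hence $f$ is constant.

(e) Suppose finally that $\cK\ne\R^n$. Then $\Pi_{\cK}BL_t=t\beta$ for some
$\beta\in\cK^\perp$, and $t\mapsto\Pi_{\cK}X_t^0$ is a deterministic smooth
curve. This curve carries the non-singular measure $\Pi_{\cK}U$, so
$\dim\cK^\perp=1$ and $\beta\ne0$. Thus $\beta$ is an eigenvector of $A^\top$,
and its eigenvalue is $0$ by (H1). In other words, $\Ran A\subset\cK$.

Let $X'$ solve the equation on $\cK$ with coefficients $A|_{\cK}$ and
$B'=(I-\Pi_{\cK})B$, starting from $0$. Then
\begin{equation}\label{clock}
X_t^0=X_t'+\int_0^t\e^{sA}\beta\,\dd s\in t\beta+\cK.
\end{equation}
So the measures $\e^{-t}P_t(0,\cdot)$ form the disintegration of $U$ along the
parallel hyperplanes $t\beta+\cK$. Let $u$ be the density of the absolutely
continuous part of $U$. By the uniqueness of disintegrations, for almost every
$t>0$ the measure $\e^{-t}P_t(0,\cdot)$ dominates $|\beta|u$ times the Lebesgue
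measure of $t\beta+\cK$. Hence $\Law(X_t')$ is non-singular on $\cK$ for some
$t$.

The equation for $X'$ also satisfies (H2). Indeed, let $\ell$ be a non-zero
complex linear functional on $\cK$ with $\ell\circ A=\lambda\ell$ and
$\re\lambda>0$. Then $\lambda^{-1}\ell\circ A$ is defined on $\R^n$, extends
$\ell$, and gives a mode of $A$. Moreover, $B'=B$ on $\supp\nu$.

By Theorem \ref{T3.1}, $X'$ has the coupling property, and \eqref{clock} gives
$\cK\subset\cH$. So $f=g\circ\Pi_{\cK}$ for a function $g$ on the line
$\R\beta$. Harmonicity now reads $g(y+t\beta)=g(y)$ for all $y$ and all $t\ge0$,
and $f$ is constant.
\end{proof}

\end{document}
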